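\documentclass[aps,onecolumn,longbibliography]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Gain and Lasing at the Bare Transition Frequency in a Coherently Driven Ensemble of Clock Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superradiant laser pumped coherently on its own clock transition would need neither repumping levels nor a supply of fresh atoms. Simulations of small transversely driven ensembles have shown emission near the atomic frequency, and it has been anticipated that this turns into lasing for large atom numbers. We study this limit analytically. For an off-resonant standing-wave drive and adiabatic motion we show that the anticipated lasing does not occur: along arbitrary trajectories any field near the atomic frequency decays, and its photon number obeys a small bound independent of the atom number. We then show that the same two-level atoms do lase if a narrow drive beam flips them one after another at regular intervals with random phases. The ensemble stays coupled to the cavity and is never inverted as a whole. For complete flips the output is independent of the drive frequency and phase noise, and in a resonant cavity its spectrum is exactly symmetric about the bare transition. We obtain the threshold, power, linewidth and cavity pulling in closed form, and establish the linear stability of continuous lasing in two regimes. One is self-starting above a collective cooperativity of about $75$. In the other the photon flux grows as $N^{4/3}$ and exceeds the total rate of spontaneous emission.
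\end{abstract}
\maketitle

\section{Introduction}

A laser that stores its phase in the dipoles of a narrow atomic transition can serve as an active optical frequency reference~\cite{Meiser09,Bohnet12}. Its central difficulty is to supply energy to the atoms continuously without disturbing that transition.

One solution is a beam of excited atoms~\cite{Liu20,Jaeger21}, which has recently given hours of uninterrupted superradiant lasing in strontium~\cite{Heizenreder26}. Proposals for trapped atoms use additional levels, pumped coherently~\cite{Hotter20,Harmon22} or collectively~\cite{Somech26}. A closed ensemble of two-level atoms can also amplify light when it is driven coherently, but the gain then tends to follow the drive. Mollow gain appears at the mirror image of the atomic line about the drive frequency~\cite{Mollow72}, and a phase-stable train of $\pi$ pulses produces a gain peak locked to the pulse carrier~\cite{Fotso17}.

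Closest to the present work are two numerical studies that use atomic motion to bring the emission back to the atomic line. Bychek and Ritsch~\cite{Bychek23} combined a bichromatic drive with state-dependent forces and found a narrow peak close to the bare frequency, with about one cavity photon for $100$ atoms. Bychek, Ostermann, and Ritsch~\cite{Bychek24} considered self-ordering under a single off-resonant standing wave. They computed the spectrum of a filter mode tuned to the atoms for up to $40$ atoms, and anticipated laser-like emission for ensembles too large to simulate. Neither work derives a lasing threshold or the frequency of the emission.

Here we first decide the question left open in ref.~\cite{Bychek24} for adiabatic motion. The answer is negative, because the atoms absorb on average from every field near their resonance. We then change the drive and obtain a continuous laser at exactly the bare frequency. Inversion by pulses is as old as the two-level maser~\cite{Feher58}, where it gives transient gain. The new element is that staggered flips with random phases give steady gain at line center, although the atoms are never removed, reset or decoupled from the mode.

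Methodologically, we use mean-field equations and their Gaussian fluctuations, which are the two leading orders for a large atom number $N$ at fixed collective coupling. The statements on drive independence and spectral symmetry hold for the full quantum dynamics at every $N$. Our separation of amplitude and phase perturbations follows the theory of the beam laser~\cite{Jaeger21,Jaeger21b}.

\section{Model}

We consider two-level atoms ($\omega_a$) coupled to a cosine mode $a$ ($\omega_c$) and a sine mode $b$ ($\omega_b$) of a linear cavity, as in ref.~\cite{Bychek24}. With $\hbar=1$ the Hamiltonian is
\begin{equation}
\label{eq:H}
H=\omega_a\sum_j\sigma_j^+\sigma_j^-+\omega_c a^\dagger a+\omega_b b^\dagger b
+\sum_j\Big\{\big[g e^{-y_j^2/w_0^2}(a\cos kx_j+b\sin kx_j)+\Omega_j(t)\big]\sigma_j^++{\rm h.c.}\Big\},
\end{equation}
where the positions $x_j(t)$, $y_j(t)$ are classical. The density matrix obeys
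\begin{equation}
\label{eq:master}
\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\kappa\mathcal D[b]\rho+\Gamma\sum_j\mathcal D[\sigma_j^-]\rho,
\end{equation}
with $\mathcal D[c]\rho=c\rho c^\dagger-\{c^\dagger c,\rho\}/2$. The single-atom cooperativity is $C=4g^2/(\kappa\Gamma)$. We compare two drives.

The first is the standing wave of ref.~\cite{Bychek24}, $\Omega_j=\Omega\cos(ky_j)e^{-i\omega_\Omega t}$, with $\Delta_a=\omega_\Omega-\omega_a<0$.

The second is a narrow running wave along $y$ that is swept repeatedly along the cavity axis. The atoms are held by a state-insensitive lattice at the antinodes of $b$, so that $a$ decouples and all couplings have modulus $g$. The beam passes atom $j$ at the times $jT/N$ modulo a period $T$, and leaves it in the dark otherwise. We treat each passage as instantaneous. If it exchanges the two populations completely, as a $\pi$ pulse or an adiabatic passage does, it acts up to a global phase as
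\begin{equation}
U=e^{i\varphi}\sigma_j^++e^{-i\varphi}\sigma_j^-.
\end{equation}
The phase $\varphi$ contains the laser phase, any light shift accumulated during the passage, and the spatial phase of the beam at the atom. We assume that the spatial phase is uniformly random and independent for different atoms and passages. This idealizes irregular motion over many wavelengths along $y$, and can also be imposed by a changing random phase pattern on the beam. Averaging over it removes the terms with $e^{\pm2i\varphi}$, so that each passage is the map
\begin{equation}
\label{eq:flip}
\rho\longmapsto\sigma_j^+\rho\,\sigma_j^-+\sigma_j^-\rho\,\sigma_j^+ .
\end{equation}
It reverses the inversion of the atom and erases its mean dipole.

\section{Absence of gain under the standing-wave drive}
\label{sec:nogo}

We work in the frame of the drive and split each cavity field into two parts. The slow part contains the elastically scattered light and its motional sidebands. Together with the drive it forms a local amplitude $E_j(t)$. The other part, denoted by $b_m$ for the two modes $m=1,2$, lies in a band around $\omega_a$. The dressed states in the field $E_j$ have the splitting and mixing angle
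\begin{equation}
W_j=\sqrt{\Delta_a^2+4|E_j|^2},\qquad \cos\theta_j=|\Delta_a|/W_j,
\end{equation}
and in terms of dressed operators
\begin{equation}
\sigma^-=\cos^2\tfrac{\theta}{2}\,\tilde\sigma^--e^{2i\arg E}\sin^2\tfrac{\theta}{2}\,\tilde\sigma^++\tfrac12e^{i\arg E}\sin\theta\,\tilde\sigma^z .
\end{equation}

We assume that $|\Delta_a|$ is large compared with $\Gamma$, with the rates at which $E_j$ and the couplings change, and with the bandwidth and Rabi frequency of the fields $b_m$. The terms oscillating at frequencies of order $|\Delta_a|$ can then be dropped, which is the usual adiabatic and secular approximation~\cite{Dalibard85}. The trajectories are otherwise arbitrary. The atoms may be ordered, hop between sites or move chaotically, and the transition may be appreciably saturated.

Spontaneous emission moves an atom up and down between the dressed states at the rates $\gamma_\uparrow=\Gamma\sin^4(\theta/2)$ and $\gamma_\downarrow=\Gamma\cos^4(\theta/2)$. We write
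\begin{equation}
\gamma_0=\gamma_\downarrow-\gamma_\uparrow=\Gamma\cos\theta,\qquad
\gamma_1=\gamma_\downarrow+\gamma_\uparrow,\qquad
\gamma_2=\frac{\gamma_1}{2}+\frac{\Gamma}{2}\sin^2\theta .
\end{equation}
All these rates depend on the atom and on time. With $\beta_m=\langle b_m\rangle$, $\alpha_j=\langle\tilde\sigma_j^-\rangle$ and $w_j=-\langle\tilde\sigma_j^z\rangle$, the mean-field equations are
\begin{equation}
\label{eq:dressed}
\begin{aligned}
\dot\beta_m&=-(\kappa/2+i\omega_m)\beta_m-i\sum_j\tilde g_{jm}^*\alpha_j,\\
\dot\alpha_j&=-(\gamma_2+iW_j)\alpha_j-iw_j\sum_m\tilde g_{jm}\beta_m,\\
\dot w_j&=\gamma_0-\gamma_1w_j+2i\sum_m(\tilde g_{jm}\beta_m\alpha_j^*-{\rm c.c.}).
\end{aligned}
\end{equation}
Here $\omega_m$ are the mode frequencies in the rotating frame and $\tilde g_{jm}(t)$ are the couplings of eq.~(\ref{eq:H}) multiplied by $\cos^2(\theta_j/2)$. Geometric phases are absorbed in $W_j(t)$.

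Let $r_j=(w_j^2+4|\alpha_j|^2)^{1/2}\le1$ be the length of the Bloch vector, and define
\begin{equation}
L=\sum_m|\beta_m|^2+\frac12\sum_j(r_j-w_j)\ge0 .
\end{equation}
The second term counts the excitations that a unitary operation could extract from the individual atoms, i.e.\ their ergotropy~\cite{Allahverdyan04} in units of the level spacing. The coherent terms in eq.~(\ref{eq:dressed}) conserve every $r_j$ as well as $\sum_m|\beta_m|^2-\sum_jw_j/2$, so they leave $L$ unchanged. The damping terms give $r\dot r=-\gamma_2(r^2-w^2)-\gamma_1w^2+\gamma_0w$, and hence
\begin{equation}
r\,\frac{d}{dt}(r-w)=-(r-w)\big[\gamma_2(r+w)-\gamma_1w+\gamma_0\big].
\end{equation}
Since $\gamma_2\ge\gamma_1/2$, the bracket is at least $\gamma_1(r-w)/2+\gamma_0\ge\gamma_0$. Using $r\le1$ we obtain
\begin{equation}
\label{eq:decay}
\sum_m|\beta_m(t)|^2\le L(0)\,e^{-\min(\kappa,\,\Gamma\cos\theta_{\max})\,t},
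\end{equation}
where $\theta_{\max}$ is the largest mixing angle that occurs. Thus no field confined to the band can sustain itself, whatever the atom number, the cavity tuning and the initial state. The argument only needs $\gamma_2\ge\gamma_1/2$ and a positive lower bound on $\gamma_0$. It therefore also covers non-adiabatic transitions to the extent that they add equal upward and downward rates.

The light that remains is fluorescence. To bound it we linearize about $\beta_m=\alpha_j=0$, where $\dot w_j=\gamma_0-\gamma_1w_j$. For $v=(b_1,b_2,\tilde\sigma_1^-,\dots,\tilde\sigma_N^-)$, the matrix $X_{kl}=\langle v_l^\dagger v_k\rangle$ obeys
\begin{equation}
\dot X=\mathcal AX+X\mathcal A^\dagger+D .
\end{equation}
The drift matrix $\mathcal A$ is given by the first two lines of eq.~(\ref{eq:dressed}). The diagonal matrix $D$ vanishes for the modes. For an atom with upper-state population $p_j=(1-w_j)/2$, the equation $\dot p_j=\gamma_\uparrow-\gamma_1p_j$ fixes its entry as $\gamma_\uparrow+(2\gamma_2-\gamma_1)p_j$.

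Now set $\Lambda={\rm diag}(1,1,w_1,\dots,w_N)$ and $\bar n=\max(\gamma_\uparrow/\gamma_0)$, with the maximum taken over atoms and times. The couplings cancel in $\mathcal A\Lambda+\Lambda\mathcal A^\dagger$. Consequently $M=\bar n\Lambda-X$ satisfies $\dot M=\mathcal AM+M\mathcal A^\dagger+Q$ with a diagonal $Q$, whose entries are $\kappa\bar n$ for the modes and
\begin{equation}
(\bar n\gamma_0-\gamma_\uparrow)+(2\gamma_2-\gamma_1)(\bar nw_j-p_j)
\end{equation}
for the atoms. Suppose that the atoms start in the lower dressed state and that the band is empty. Then $\bar nw_j-p_j$ stays nonnegative, because its derivative is $(\bar n\gamma_0-\gamma_\uparrow)-\gamma_1(\bar nw_j-p_j)$. It follows that $Q\ge0$, so $M\ge0$ at all times and
\begin{equation}
\label{eq:nbar}
\langle b_m^\dagger b_m\rangle\le\bar n=\frac{(1-\cos\theta_{\max})^2}{4\cos\theta_{\max}} .
\end{equation}

For $\Omega=5\Gamma$ and $\Delta_a=-20\Gamma$, as in ref.~\cite{Bychek24}, this gives $\bar n\approx0.003$ if $|E_j|\le\Omega$ and $\bar n\approx0.03$ if $|E_j|\le2\Omega$. Doppler shifts of several $\Gamma$ will correct these numbers at such a moderate detuning. Within the adiabatic regime, however, adding atoms cannot produce a laser, and the normal-mode splitting found in ref.~\cite{Bychek24} is the response of a passive medium. This conclusion does not concern oscillations fed by Mollow gain near $2\omega_\Omega-\omega_a$, or the bichromatic drive of ref.~\cite{Bychek23}.

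\section{Lasing under the swept drive}

We now turn to the map in eq.~(\ref{eq:flip}) and work in the frame of $\omega_a$, with $\Delta_b=\omega_b-\omega_a$ and $\xi=\Gamma T$. We label the atoms by the time $u\in[0,T]$ since their last flip, and denote the average over $u$ by a bar. In terms of $s=-2i\langle\sigma^-\rangle$, $z=\langle\sigma^z\rangle$ and $R=2g\langle b\rangle$, the mean-field equations read
\begin{equation}
\label{eq:mf}
\begin{aligned}
(\partial_t+\partial_u)s&=-\tfrac{\Gamma}{2}s+Rz, & s(t,0)&=0,\\
(\partial_t+\partial_u)z&=-\Gamma(1+z)-\Re\{Rs^*\},\qquad & z(t,0)&=-z(t,T),\\
\dot R&=-(\kappa/2+i\Delta_b)R+Ng^2\bar s .
\end{aligned}
\end{equation}
We take $\Delta_b=0$ throughout this section.

\subsection{Threshold}

Without a field the stationary inversion is
\begin{equation}
z(u)=\frac{2e^{-\Gamma u}}{1+e^{-\xi}}-1,\qquad \bar z=\frac{2}{\xi}\tanh\frac{\xi}{2}-1<0 .
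\end{equation}
A weak field induces the dipole $\bar s(t)=\int_0^TK(\tau)R(t-\tau)\,d\tau$ with
\begin{equation}
\label{eq:K}
K(\tau)=\frac{e^{-\Gamma\tau/2}}{T}\int_0^{T-\tau}z(u)\,du .
\end{equation}
A perturbation $\propto e^{\lambda t}$ therefore requires
\begin{equation}
\label{eq:char0}
\lambda+\frac{\kappa}{2}=Ng^2\hat K(\lambda),\qquad \hat K(\lambda)=\int_0^TK(\tau)e^{-\lambda\tau}d\tau .
\end{equation}
Integration gives the dimensionless gain at the bare frequency,
\begin{equation}
\label{eq:G0}
G_0=\Gamma\hat K(0)=\frac{4}{\xi}\Big[2-e^{-\xi/2}-\frac{1}{\cosh(\xi/2)}-\frac{\xi}{2}\Big].
\end{equation}
It is positive for $0<\xi<1.69$ and behaves as $\xi^2/12$ for small $\xi$. The gain arises from timing. A dipole induced just after a flip, when the atom is inverted, radiates for almost a full period. A dipole induced just before a flip, when the atom absorbs, is erased almost at once.

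For $NCG_0>2$, eq.~(\ref{eq:char0}) has a positive real root and the field grows from noise. At $\xi=1$ we have $G_0=0.02660$, so that the critical atom number is
\begin{equation}
\label{eq:Nc}
N_c\,C=75.2 .
\end{equation}

Since $K$ changes sign, we must check that no other frequency reaches threshold first. Set $\Gamma=T=1$ and write $K(\tau)=e^{-\tau/2}I(1-\tau)$, where $I(u)=2(1-e^{-u})/(1+e^{-1})-u$ is concave. One has $I(0)=0$, $I(0.8)>0$, $I(1)>-0.076$ and $K(0.4)>K(0.8)>0.043$. Concavity then gives $K\ge-0.076(1-5\tau)$ on $[0,0.2]$ and $K\ge0$ on $[0.2,1]$. Log-concavity gives $K\ge0.043$ on $[0.4,0.8]$. With ${\rm sinc}\,x=\sin x/x$ we find for $\omega\ne0$
\begin{equation}
\begin{aligned}
\hat K(0)-\Re\hat K(i\omega)&\ge0.0172\big[1-\cos(0.6\omega)\,{\rm sinc}(0.2\omega)\big]-0.0076\big[1-{\rm sinc}^2(0.1\omega)\big]\\
&\ge0.002\big[1-|{\rm sinc}(0.1\omega)|\big]>0 ,
\end{aligned}
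\end{equation}
where we used $|{\rm sinc}\,2x|\le|{\rm sinc}\,x|$ and $1-x^2\le2(1-|x|)$. By the maximum principle, $\Re\hat K(\lambda)<\hat K(0)$ for all $\lambda\neq0$ with $\Re\lambda\ge0$. The same bounds show that $\int\tau K\,d\tau>0$. Hence for every $\kappa$ the dark state is stable below $N_c$, and at $N_c$ the only marginal root is the simple root $\lambda=0$.

The gain does not require perfect flips. For a flip probability $f$, the phase-averaged passage acts as $z\to(1-2f)z$ and $s\to qs$ with $|q|\le1-f$. The inversion becomes $z=Ze^{-\Gamma u}-1$ with $Z=2f/[1+(2f-1)e^{-\xi}]$. Solving the first line of eq.~(\ref{eq:mf}) with $s(0)=qs(T)$ gives
\begin{equation}
G_0=2\bar z+\frac{4}{\xi}\,\frac{1-q}{1-qe^{-\xi/2}}\,(1-e^{-\xi/2})(1-Ze^{-\xi/2}).
\end{equation}
For $\xi=1$ and $q=1-f$ this is $0.021$ at $f=0.98$ and $0.012$ at $f=0.95$. In the following we return to $f=1$.

\subsection{Stationary field and its stability}

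For a constant real $R$, the vector $\mathbf v=(s,z)^{\rm T}$ obeys
\begin{equation}
\partial_u\mathbf v=A\mathbf v-\Gamma\mathbf e_z,\qquad
A=\begin{pmatrix}-\Gamma/2&R\\-R&-\Gamma\end{pmatrix}.
\end{equation}
In units $\Gamma=1$ its fixed point is $-(2R,1)^{\rm T}/(1+2R^2)$. The matrix $e^{AT}$ has the rows $(\mu+F/2,\,RF)$ and $(-RF,\,\mu)$, where
\begin{equation}
F=e^{-3\xi/4}\frac{\sin\varpi\xi}{\varpi},\qquad
\mu=e^{-3\xi/4}\cos\varpi\xi-\frac F4,\qquad \varpi=\sqrt{R^2-\tfrac1{16}} .
\end{equation}
The boundary conditions fix $z_0=z(0)$ and $s_T=s(T)$, and integrating both Bloch equations over one period yields $G=\bar s/R$:
\begin{equation}
\label{eq:exact}
z_0=\frac{1-\mu+2R^2F}{(1+2R^2)(1+\mu)},\qquad
\frac{s_T}{R}=Fz_0+\frac{2(F+\mu-1)}{1+2R^2},\qquad
G(R)=\frac{2z_0-\xi-s_T/R}{\xi\,(R^2+1/2)} .
\end{equation}
Stationary lasing at $\omega_a$ corresponds to the solutions of $NC\,G(R)=2$. The photon number is $n=R^2/(4g^2)$ and the output flux is $\kappa n=NR\bar s/2$.

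Perturbations of the phase and of the amplitude decouple. The phase obeys eq.~(\ref{eq:char0}), with the lasing profile $z(u)$ inserted in eq.~(\ref{eq:K}). Its root $\lambda=0$ reflects the free choice of the laser phase. For the amplitude we set $J=\partial A/\partial R$ and integrate $\partial_u\delta\mathbf v=(A-\lambda)\delta\mathbf v+J\mathbf v\,\delta R$ from $\delta\mathbf v(0)=\delta z_0\,\mathbf e_z$. This gives $\delta z(T)=\mu e^{-\lambda T}\delta z_0+B\,\delta R$ and $\delta\bar s=P\,\delta z_0+\chi\,\delta R$, with
\begin{equation}
\label{eq:BPchi}
\begin{aligned}
B&=\int_0^T d\tau\,e^{-\lambda\tau}\,\mathbf e_z\cdot e^{A\tau}J\mathbf v(T-\tau),\qquad
P=\frac1T\int_0^T d\tau\,e^{-\lambda\tau}\,\mathbf e_s\cdot e^{A\tau}\mathbf e_z,\\
\chi&=\frac1T\int_0^T d\tau\,e^{-\lambda\tau}\int_0^{T-\tau}du\;\mathbf e_s\cdot e^{A\tau}J\mathbf v(u).
\end{aligned}
\end{equation}
The condition $\delta z_0=-\delta z(T)$ and the field equation then lead to
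\begin{equation}
\label{eq:amp}
\lambda+\frac\kappa2=Ng^2\Big[\chi-\frac{BP}{1+\mu e^{-\lambda T}}\Big].
\end{equation}
Modes with $\delta R=0$ satisfy $1+\mu e^{-\lambda T}=0$ and decay, since $|\mu|<1$.

\subsection{Self-starting regime}

At $\xi=1$ and in units $\Gamma=1$, the expansions to order $R^2$ are
\begin{equation}
\begin{aligned}
F&=0.47730-0.07922R^2, & \mu&=0.36788-0.21885R^2,\\
z_0&=0.46212+0.00756R^2,\qquad & s_T/R&=-0.08907-0.00986R^2 .
\end{aligned}
\end{equation}
They give $G=0.02660-0.0032R^2$. The gain saturates, so the transition is continuous, and just above threshold
\begin{equation}
\label{eq:flux1}
\kappa n\simeq0.11\,(N-N_c)\,\Gamma .
\end{equation}

As $R\to0$, $B$ and $P$ vanish and $\chi\to\hat K$, uniformly for $\Re\lambda\ge-\Gamma/2$. The phase and amplitude equations thus both tend to eq.~(\ref{eq:char0}) at threshold. By Rouch\'e's theorem each has one root near zero, while all other roots remain in the left half plane. For the phase this root is exactly zero. For the amplitude, the bracket in eq.~(\ref{eq:amp}) equals $d\bar s/dR$ at $\lambda=0$, so to leading order
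\begin{equation}
\label{eq:taubar}
\lambda=\frac{\kappa}{2+\kappa\bar\tau}\,\frac{R}{G}\frac{dG}{dR}<0,\qquad
\bar\tau=\frac{\int_0^T\tau K\,d\tau}{\int_0^TK\,d\tau}.
\end{equation}
For every $\kappa$, continuous lasing is therefore linearly stable in an interval of $N$ above $N_c$.

\subsection{Narrow-line regime}

A much stronger output is possible for $\xi\ll1$. Suppose that the laser field rotates each Bloch vector by almost $\pi$ per period, as in the nearly complete Rabi cycles of a micromaser~\cite{Filipowicz86}. The field then returns the excited atoms to the ground state in time for the next flip, and spontaneous emission only has to repair the small remainder. We write
\begin{equation}
RT=\pi-\epsilon,\qquad \epsilon=\ell\sqrt\xi,\qquad h=\frac\ell2+\frac{3}{4\ell},
\end{equation}
and let $\xi\to0$ at fixed $\ell$. Then $F\simeq\xi\epsilon/\pi$ and $1+\mu\simeq\epsilon^2/2+3\xi/4$, and eq.~(\ref{eq:exact}) gives
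\begin{equation}
\label{eq:z0}
z_0\simeq\frac{\sqrt\xi}{\pi h},\qquad \bar s\simeq\frac{2z_0}{\pi},\qquad NC\simeq\frac{\pi^3h}{\xi^{3/2}} .
\end{equation}
The output flux is
\begin{equation}
\label{eq:flux2}
\kappa n\simeq\frac{Nz_0}{T}\simeq\frac{(NC)^{1/3}}{\pi^2h^{4/3}}\,N\Gamma ,
\end{equation}
with relative corrections of order $\sqrt\xi$. In the appendix we show that this state is linearly stable for every fixed $1/2\le\ell<\sqrt{3/2}$, provided that $\xi$ is small enough and $\kappa T$ is large enough.

Hence in the bad-cavity limit every sufficiently large ensemble has a stable lasing state, if the period is chosen according to eq.~(\ref{eq:z0}). Its flux grows as $N^{4/3}$. Spontaneous emission occurs at a rate close to $N\Gamma/2$, so the fraction of absorbed photons that leave as laser light tends to one. The dark state is also stable here, because $K/\xi\to e^{-\Gamma\tau/2}\tau(T-\tau)/(2T^2)$ and $NC\,\xi^2\to0$. This regime therefore has to be seeded.

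\section{Cavity output spectrum}

Two properties of the spectrum hold for the full master equation at any $N$. First, the frequency and phase noise of the drive only add to the uniformly distributed phase $\varphi$. They are absent from eq.~(\ref{eq:flip}), and thus from all correlation functions of the output.

Second, let $\Theta$ be complex conjugation in the number basis followed by $e^{i\pi b^\dagger b}$. This antiunitary operator maps $b\to-b$ and leaves $\sigma_j^\pm$ unchanged. For $\Delta_b=0$ it reverses the sign of the Hamiltonian in the frame of $\omega_a$. The map $\rho\mapsto\Theta\rho\,\Theta^{-1}$ therefore commutes with the coherent evolution, and it also commutes with the dissipators and the flips. Starting from an invariant state, such as ground-state atoms in an empty cavity, the quantum regression formula gives
\begin{equation}
\langle b^\dagger(t+\tau)b(t)\rangle^*=\langle b^\dagger(t+\tau)b(t)\rangle,
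\qquad\text{so that}\qquad S(\omega_a+\omega)=S(\omega_a-\omega).
\end{equation}
There is no light shift at any intensity. The symmetry persists for incomplete flips with real $q$, such as resonant pulses with a real envelope. An imaginary part of $q$, which is at most $1-f$, does shift the line.

To find the linewidth we write the field as $Re^{i\phi(t)}$ and add the quantum noise to the phase equation,
\begin{equation}
\label{eq:phase}
\dot\phi=-\Delta_b-Ng^2\int_0^TK(\tau)\big[\phi(t)-\phi(t-\tau)\big]d\tau+\frac{Ng^2\psi(t)+2g\,\eta(t)}{R}.
\end{equation}
The vacuum quadrature noise has the symmetrized correlation $\langle\eta(t)\eta(t')\rangle=\kappa\,\delta(t-t')/4$. The term $\psi$ is the free fluctuation of $-N^{-1}\sum_j\sigma_j^x$, the dipole component along the rotation axis. For each atom this component has zero mean and unit variance. Its correlation decays at the rate $\Gamma/2$ and is erased by a flip. A fraction $1-|\tau|/T$ of the atoms is not flipped within a time $|\tau|<T$, so
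\begin{equation}
\int_{-\infty}^\infty\langle\psi(\tau)\psi(0)\rangle\,d\tau=\frac{2\tau_c}{N},\qquad
\tau_c=\int_0^T\Big(1-\frac\tau T\Big)e^{-\Gamma\tau/2}d\tau .
\end{equation}
For slow changes of $\phi$, the memory term in eq.~(\ref{eq:phase}) is $-(\kappa\bar\tau/2)\dot\phi$. The drift and diffusion of the phase then give the laser frequency to first order in $\Delta_b$ and the full width of the Lorentzian line,
\begin{equation}
\label{eq:width}
\omega_L-\omega_a=\frac{\Delta_b}{1+\kappa\bar\tau/2},\qquad
\Delta\omega=\frac{\kappa}{4n}\,\frac{1+2Ng^2\tau_c/\kappa}{(1+\kappa\bar\tau/2)^2}.
\end{equation}
These expressions have the form known from the beam laser~\cite{Jaeger21,Jaeger21b,Heizenreder26}. The pumping mechanism enters through $n$, $\bar\tau$ and $\tau_c$.

In the self-starting regime $\bar\tau=0.716/\Gamma$ and $\tau_c=0.426/\Gamma$. For $\kappa\gg\Gamma$ and $\sqrt{N}\ll N-N_c\ll N$ we obtain
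\begin{equation}
\omega_L-\omega_a\simeq2.8\,\frac{\Gamma}{\kappa}\,\Delta_b,\qquad
\Delta\omega\simeq\frac{3\times10^2\,\Gamma}{N-N_c}.
\end{equation}
In the narrow-line regime $K\propto\sin(\pi\tau/T)$ and $\bar\tau=\tau_c=T/2$ to leading order, which gives
\begin{equation}
\omega_L-\omega_a\simeq\frac{4\Delta_b}{\kappa T},\qquad
\Delta\omega\simeq\frac{C\Gamma}{z_0}\simeq h^{2/3}(NC)^{1/3}\,C\Gamma .
\end{equation}
In both regimes cavity pulling is strongly suppressed. At a fixed operating point the linewidth falls as $1/N$, so it lies far below $\Gamma$ for large ensembles.

\section{Conclusions}

We have determined when a large, coherently driven ensemble of two-level clock atoms can lase at its own transition under two kinds of drive. With an off-resonant standing wave and adiabatic motion, the filter mode of ref.~\cite{Bychek24} cannot lase, and it holds at most $\bar n$ fluorescence photons near the atomic line. With staggered flips of random phase, the same atoms form a continuous superradiant laser. In place of the emission near the bare frequency seen in refs.~\cite{Bychek23,Bychek24}, this laser has a sharp threshold, a macroscopic field and a line centered exactly on the bare frequency. It needs no third level and no atomic beam.

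The laser does not trap or cool its own atoms. We have assumed an external lattice, instantaneous passages and independent phases, and we have neglected recoil heating, which would have to be removed by cooling. Stability has been shown at the linear level and only in the two regimes above. The narrow-line regime also relies on flip errors that are small compared with $\Gamma T$. Combining this gain mechanism with cavity-induced ordering and cooling remains an open problem.

\section*{Data availability}

No simulations were performed and no data were generated. All quoted numbers are evaluations of the closed-form expressions in the text.

\appendix
\section{Stability in the narrow-line regime}

We set $T=1$, divide the Bloch vector by $z_0$, and first take $\kappa\to\infty$ at fixed $NC$. Define $p=\xi/(Rz_0)$ and $\gamma=1+\mu$, where $z_0$ is the unscaled value. From eq.~(\ref{eq:z0}), $p=h\sqrt\xi+O(\xi)$ and $\gamma=p\epsilon+O(\xi^{3/2})$. In the stated range of $\ell$, the leading value $p/\epsilon=1/2+3/(4\ell^2)$ lies in $(1,7/2]$.

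The phase equation becomes $\int_0^1K(\tau)(1-e^{-\lambda\tau})d\tau=0$, where $K\to\sin(\pi\tau)/\pi$ uniformly. For the limiting kernel the left side has a simple zero at $\lambda=0$. Elsewhere in $\Re\lambda\ge0$ its real part is positive, and it tends to a positive constant at infinity. For small $\xi$ there is thus no other root with $\Re\lambda\ge0$.

The amplitude equation (\ref{eq:amp}) becomes
\begin{equation}
\label{eq:A1}
(1-\gamma)e^{-\lambda}=1+\frac{BP}{Y},\qquad Y=\frac{\bar s}{R}-\chi .
\end{equation}
In terms of $\zeta=z+is$, the matrix $J$ is multiplication by $i$, and
\begin{equation}
e^{A\tau}\zeta=e^{-3\xi\tau/4}\Big[e^{iR\tau}\zeta-\frac{\xi}{4R}\sin(R\tau)\,\zeta^*\Big]+O(\xi^2).
\end{equation}
The stationary solution is $\zeta(u)=e^{Au}1+ip(e^{iRu}-1)+O(\xi^{3/2})$. Inserting it in eq.~(\ref{eq:BPchi}) shows that $B$, $P$ and $\chi$ are the transforms $\int_0^1e^{-\lambda\tau}(\cdot)\,d\tau$ of
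\begin{equation}
\label{eq:A2}
\begin{aligned}
B:&\quad p\cos R\tau-\sin R-p\cos R+\frac{\xi}{2\pi}\sin^2\pi\tau+O(\xi^{3/2}),\\
P:&\quad \sin R\tau+O(\xi),\\
\chi:&\quad -\frac{\sin R\tau}{R}+p(1-\tau)\sin\pi\tau-\frac p\pi\cos\pi\tau+\frac{\epsilon-p}{\pi}+O(\xi).
\end{aligned}
\end{equation}
The errors are uniform in $\tau$, and hence uniform in $\Re\lambda\ge0$.

To lowest order $Y=2/\pi^2+\pi^{-1}\int_0^1e^{-\lambda\tau}\sin\pi\tau\,d\tau$. This is bounded away from zero for $\Re\lambda\ge0$, because the second term is positive at $\lambda=0$, has modulus below $2/\pi^2$ elsewhere, and vanishes at infinity. Since $B=O(\sqrt\xi)$, any root with $\Re\lambda\ge0$ must lie within $O(\sqrt\xi)$ of $i\pi\nu$ for an even integer $\nu$. By complex conjugation we may take $\nu\ge0$.

For $\nu=0$ we have $B\simeq p-\epsilon$, $P\simeq2/\pi$ and $Y\simeq4/\pi^2$. This gives $\lambda=-\pi(p-\epsilon)/2+O(\xi)$, which has a negative real part.

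For $\nu\ge2$ the leading values are
\begin{equation}
B_0=\frac{-2i\nu p}{\pi(\nu^2-1)},\qquad
P_0=\frac{-2}{\pi(\nu^2-1)},\qquad
Y_0=\frac{2(\nu^2-2)}{\pi^2(\nu^2-1)} .
\end{equation}
Equation~(\ref{eq:A1}) then gives $\lambda=i(\pi\nu+d)+O(\xi)$ with
\begin{equation}
d=\frac{iB_0P_0}{Y_0}=-\frac{2\nu p}{(\nu^2-1)(\nu^2-2)} .
\end{equation}
This shift is imaginary, so the next order is needed. Evaluating the transforms of eq.~(\ref{eq:A2}) at the shifted point yields
\begin{equation}
\begin{aligned}
B&=B_0\Big[1-\frac i2\Big(d+\frac\epsilon\nu\Big)\Big]+\frac{(p-\epsilon)d}{\pi\nu}-\frac{\xi}{8\pi}\delta_{\nu,2},\qquad
P=P_0\Big[1-\frac i2(d+\nu\epsilon)\Big],\\
Y&=Y_0(1+iy),\qquad
y=\frac{1}{2(\nu^2-2)}\Big[d+\nu\epsilon-\frac{2\nu p\,(\nu^2-3)}{\nu^2-1}\Big].
\end{aligned}
\end{equation}
We have omitted real corrections of relative order $\sqrt\xi$ to $B_0$, $P_0$ and $Y_0$, since at order $\xi$ they affect only the imaginary part of $BP/Y$. The modulus of eq.~(\ref{eq:A1}) gives $-\Re\lambda=\gamma+d^2/2+\Re\{BP/Y\}+O(\xi^{3/2})$, that is,
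\begin{equation}
-\Re\lambda=p\epsilon+|d|\Big[\frac{\nu^2+1}{2\nu}\epsilon-\frac{|d|}{2}+y+\frac{p-\epsilon}{\nu(\nu^2-2)}\Big]+\frac{\xi}{16}\delta_{\nu,2}+O(\xi^{3/2}),
\end{equation}
uniformly in $\nu$.

For $\nu=2$ we have $d=-2p/3$ and $y=(\epsilon-p)/2$, so that to order $\xi$
\begin{equation}
-\Re\lambda=2p\epsilon-\frac{7}{18}p^2+\frac{\xi}{16}>0 .
\end{equation}
For $\nu\ge4$ we drop the positive terms in the bracket and obtain
\begin{equation}
-\Re\lambda\ge p\epsilon-\frac{d^2}{2}\Big(\nu^2-2+\frac{1}{\nu^2-2}\Big)\ge p\epsilon-\frac{p^2}{50}>0 .
\end{equation}
Both inequalities use $p\le7\epsilon/2$. For small enough $\xi$ there is therefore no amplitude root with $\Re\lambda\ge0$.

Finally, for finite $\kappa$ both characteristic equations have the form $1+2\lambda/\kappa=\mathcal R(\lambda)$. At fixed $\xi$ and $R$, the function $\mathcal R$ is independent of $\kappa$, analytic in $\Re\lambda\ge0$, and vanishes there as $|\lambda|\to\infty$. The left side has modulus at least one in this half plane, so any unstable roots lie in a bounded set independent of $\kappa$. By continuity of the roots, stability extends from $\kappa=\infty$ to all sufficiently large $\kappa$.

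\end{document}
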